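# Comment on the separation of lattice and polar-cluster contributions to the permittivity of KTaO₃ under a dc electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pashkin, Železný, Savinov and Petzelt [arXiv:cond-mat/0312694] argued against a polar-cluster contribution to the permittivity of KTaO₃, using zero-field spectroscopy and a Landau fit of the bias dependence. We extend the spectroscopic argument to every bias field, for symmetric clusters with arbitrary sizes and mean-field interactions. We then determine what the bias dependence itself can reveal. The curve $E=\chi P+\xi P^3+\zeta P^5$ equals a positive superposition of cluster terms at all fields if and only if $20\chi\zeta\le9\xi^2$. In this regime, which includes cold KTaO₃, every cluster share from 0 to 100% gives exactly the same curve. Outside it, the only possible share is zero. Finally, we show that the usual cluster fit, applied over a narrow field range to a cluster-free crystal in this regime, returns a share of 15–20%. For KTaO₃ it returns a cluster size of 5.6 nm, within the published range.

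---

Incipient ferroelectrics such as SrTiO₃ (STO) and KTaO₃ (KTO) have a large low-temperature permittivity that falls strongly in a dc field. Two mechanisms can produce this fall: hardening of the anharmonic soft mode and saturation of reorientable polar clusters. Their relative weight is often estimated by fitting the bias dependence.

Chen Ang, Bhalla and Cross [1] used for KTO the expression

$$
\epsilon(E)=\epsilon_1-\epsilon_2E^2+\epsilon_3E^4+\frac{P_rx}{\epsilon_0}\,\mathrm{sech}^2(xE),\qquad x=\frac{P_rL^3}{2k_BT},\tag{1}
$$

where $P_r$ and $L$ are the polarization and size of a cluster. They found $P_r=0.4\ \mu\mathrm{C/cm^2}$, $L=4.7$–$6$ nm and a cluster share of 23% at 14 K. Pashkin *et al.* [2] objected that the low-frequency (LF) and THz permittivities agree at zero bias, and that an implicit Landau equation of state fits the same data without clusters. Skoromets *et al.* [3] later found that soft-mode hardening accounts for the field-induced changes of the THz spectra between 40 and 250 K.

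The cluster analysis nevertheless continued with better lattice terms. Ang and Yu [4] replaced the polynomial in Eq. (1) by Johnson's formula [5], and Tkach *et al.* [6] combined the cluster term with expressions derived from the implicit Landau equations. It is known that a pseudospin model can also fit the bias dependence in STO [7], and that fitting distributions of Langevin functions is ill-conditioned [8]. To our knowledge, it has not been determined whether the two mechanisms can be separated even with perfect data.

Below we first show that the zero-field comparison of Ref. [2] bounds the cluster contribution at every bias. We then solve the separation problem for the sixth-order Landau theory. Finally, we calculate the cluster parameters that Eq. (1) assigns to a crystal without clusters. All experimental numbers are taken from Ref. [2]. We write $\kappa=\epsilon_0(\epsilon-1)$ for the differential susceptibility.

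Consider a lattice polarization $P$ coupled to cluster polarizations $P_1,\dots,P_n$:

$$
G=G_L(P)+G_C(P_1,\dots,P_n)-\gamma P\sum_iP_i-E\Big(P+\sum_iP_i\Big),\qquad\gamma\ge0.\tag{2}
$$

We assume that $G_L$ and $G_C$ are even and that the Hessian of $G$ is positive definite at the origin. We also assume that neither part softens when polarized: $G_L''(P)\ge G_L''(0)$, and the Hessian $K$ of $G_C$ satisfies $K\ge K(0)$ as a quadratic form. Then $G$ is strictly convex and the equilibrium is unique.

The condition on $K$ holds for the two-state clusters of Eq. (1), whose stiffnesses $P_{r,i}/[x_i(P_{r,i}^2-P_i^2)]$ are smallest at $P_i=0$. Bilinear interactions of any sign, including dipolar ones, only add a constant matrix to $K$.

A THz probe leaves the clusters at their dc equilibrium and measures $\kappa_\infty=1/G_L''$. A slow probe moves them too. Let $\mathbf 1=(1,\dots,1)^T$ and $S=K-\gamma^2\kappa_\infty\mathbf 1\mathbf 1^T$. The linearized equilibrium conditions for the lattice change $\delta P$ and the cluster changes $\delta\mathbf P$ are

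$$
\delta P=\kappa_\infty(\delta E+\gamma\mathbf 1^T\delta\mathbf P),\qquad S\,\delta\mathbf P=(1+\gamma\kappa_\infty)\mathbf 1\,\delta E .
$$

The dispersion step is therefore $\Delta\kappa=\kappa-\kappa_\infty=(1+\gamma\kappa_\infty)^2\,\mathbf 1^TS^{-1}\mathbf 1$. Our assumptions give $\kappa_\infty(E)\le\kappa_\infty(0)$ and $S(E)\ge S(0)>0$. Hence $S(E)^{-1}\le S(0)^{-1}$, and

$$
0\le\Delta\kappa(E)\le\left[\frac{1+\gamma\kappa_\infty(E)}{1+\gamma\kappa_\infty(0)}\right]^2\Delta\kappa(0)\le\Delta\kappa(0).\tag{3}
$$

The upper bound is approached by uncoupled clusters with $x_iE\to0$.

Thus, at any temperature where the LF and THz permittivities agree at zero bias within some error, clusters that follow the LF probe contribute no more than that error *at any bias*. The symmetry assumption is needed, since a cluster pinned by an internal field can be invisible at zero bias and appear when the bias cancels that field.

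We now turn to the bias dependence at a fixed temperature. Following Refs. [2, 9], we call the solution $P(E)$ of

$$
E=\chi P+\xi P^3+\zeta P^5,\qquad\chi,\xi>0,\quad\zeta\ge0,\tag{4}
$$

a *Landau curve*. A *cluster curve* is the polarization of independent clusters with any distribution of sizes,

$$
C(E)=\int_0^\infty\tanh(xE)\,d\nu(x),\qquad \nu\ge0,\quad\int x\,d\nu<\infty .\tag{5}
$$

A single size gives the last term of Eq. (1). Our main result is the following.

*Let a Landau curve be written on an interval of positive fields as $P=\tilde P+C$, where $\tilde P$ is a Landau curve or zero and $C$ is a cluster curve. Let $f=C'(0)/P'(0)$ be the cluster share. If*

$$
20\chi\zeta\le9\xi^2,\tag{6}
$$

*then every $f\in[0,1]$ occurs, with equality of the curves at all fields. If Eq. (6) fails, then $f=0$.*

The proof uses the continuation to imaginary fields introduced by Lee and Yang [10], and Möbius inversion, which Chen [11] applied to other inverse problems in physics. The main task is to show that the resulting cluster density is nonnegative.

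Put $P_0=(\chi/\xi)^{1/2}$, $E_0=\chi P_0$, $p=P/P_0$ and $z=E/E_0$. Equation (4) becomes

$$
z=F(p)=p+p^3+cp^5,\qquad c=\chi\zeta/\xi^2,\tag{7}
$$

and Eq. (6) reads $c\le9/20$. We treat this case first.

The first step is to continue $p(z)$ to $\mathrm{Re}\,z>0$. For $p=u+iv$ set $r=u^2+v^2$ and $s=u^2-3v^2$, so that $s\ge-3r$. Then

$$
\mathrm{Re}\,F=u\,[1+s+c(s^2+rs-r^2)].\tag{8}
$$

Let $D$ be the region $u>0$, $s>-2$. On $s=-2$ we have $r\ge2/3$, so the bracket equals $-1+c(4-2r-r^2)\le-1+20c/9\le0$. Thus $\mathrm{Re}\,F\le0$ on the whole boundary of $D$. The component $\Omega$ of $\{\mathrm{Re}\,F>0\}$ that contains the positive real axis therefore lies in $D$.

For $c\le9/20$ all zeros of $F'=1+3p^2+5cp^4$ are imaginary, so none lies in $\Omega$. The map from $\Omega$ to the right half-plane is proper and unbranched. Since the half-plane is simply connected, this map is a bijection. Its inverse $p(z)$ is analytic and has positive real part. Being a root of Eq. (7), it is continuous up to the imaginary axis and is $O(|z|^{1/3})$ at infinity. Poisson's formula for $\mathrm{Re}\,p$ gives, for real $z>0$,

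$$
p(z)=\frac2\pi\int_0^\infty\frac{z\,g(y)}{z^2+y^2}\,dy,\qquad g(y)=\mathrm{Re}\,p(iy)\ge0.\tag{9}
$$

As $y$ grows from zero, $p(iy)$ remains imaginary until it reaches the first zero $ia$ of $F'$. Hence $g(y)=0$ for $y\le y_c$, where

$$
y_c=\tfrac25a(2-a^2),\qquad a^2=\frac{2}{3+\sqrt{9-20c}}.\tag{10}
$$

The second step is to show that $\psi(y)=y^{-1/5}g(y)$ is nondecreasing. From Eq. (7), $5zp'-p=2(2p+p^3)/F'(p)$. Multiplying numerator and denominator by $\overline{F'}$ gives

$$
\mathrm{Re}\,(5zp'-p)=\frac{2uQ}{|F'|^2},\qquad Q=2+s+6r+3r^2+5cr(2s+r^2).\tag{11}
$$

Since $Q$ is linear in $c$, it suffices to check its sign in $D$ at $c=0$ and $c=9/20$. At $c=0$ it is positive because $s>-2$. At $c=9/20$ it increases with $s$ at fixed $r$. Using $s\ge-3r$ and $s\ge-2$, respectively, we obtain

$$
Q\ge(2-3r)\left(1+3r-\tfrac34r^2\right)\ge0\quad\text{for }r\le\tfrac23,
$$

$$
Q\ge\tfrac34r(3r-2)(r+2)\ge0\quad\text{for }r\ge\tfrac23 .
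$$

Along a ray $z=te^{i\theta}$ with $|\theta|<\pi/2$, the derivative of $t^{-1/5}\mathrm{Re}\,p$ is $\tfrac15t^{-6/5}\mathrm{Re}\,(5zp'-p)\ge0$. Letting $\theta\to\pi/2$ proves that $\psi$ is nondecreasing.

The third step is an arithmetic inequality. From here on, sums over $j$ and $k$ run over *odd* positive integers, and $\mu$ is the Möbius function. Define

$$
m(t)=\sum_{k\le t}\frac{\mu(k)}k,\qquad M(t)=\sum_{k\le t}\frac{\mu(k)}{k^{6/5}} .
$$

We claim that $M(t)>0$ for all $t\ge1$. The sum of $\mu$ over the divisors of an integer vanishes unless that integer is 1, so $\sum_{jk\le t}\mu(k)=1$. For each $k$, the number of odd $j\le t/k$ differs from $t/(2k)$ by at most $1/2$. There are at most $(t+1)/2$ values of $k$. Therefore $tm(t)/2\ge1-(t+1)/4$, which implies $m(t)>-1/2$.

For $t<17$, direct summation gives $M(t)\ge M(13)>0.388$. It also gives $M(15)>0.427$ and $m(15)<0.223$. For $t\ge17$, summation by parts with the decreasing weights $k^{-1/5}$ yields

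$$
M(t)\ge M(15)-17^{-1/5}\left[\tfrac12+m(15)\right]>0.427-0.568\times0.723>0 .\tag{12}
$$

We can now construct the cluster density. Let

$$
h(y)=\sum_k\frac{\mu(k)}k\,g(y/k).\tag{13}
$$

The sum is finite because $g$ vanishes below $y_c$. Summing by parts and using the second and third steps, we find

$$
h(y)=y^{1/5}\sum_kM(k)\left[\psi\Big(\frac yk\Big)-\psi\Big(\frac y{k+2}\Big)\right]\ge0 .
$$

Möbius inversion of Eq. (13) gives $\sum_kh(y/k)/k=g(y)$. Now take the partial-fraction expansion

$$
\tanh\frac{\pi z}{2y}=\frac4\pi\sum_k\frac{yz}{z^2+k^2y^2},\tag{14}
$$

multiply it by $h(y)/(2y)$ and integrate over $y$. All terms are nonnegative, so the sum and integral can be exchanged. After the substitution $y\to y/k$ in each term, the right-hand side becomes that of Eq. (9). Thus

$$
\boxed{\,P(E)=P_0\int_{y_c}^\infty\frac{h(y)}{2y}\,\tanh\frac{\pi E}{2E_0y}\,dy,\qquad h\ge0.\,}\tag{15}
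$$

Dividing by $E$ and letting $E\to0$ gives $(\pi/4)\int h\,y^{-2}dy=1$, so the integrability condition in Eq. (5) holds.

The Landau curve is therefore itself a cluster curve. For $0\le f<1$, the function $(1-f)P$ is a Landau curve with coefficients $\chi/(1-f)$, $\xi/(1-f)^3$ and $\zeta/(1-f)^5$. The decomposition $P=(1-f)P+fP$ thus realizes every share, which proves the first half of the result.

Now let $c>9/20$, and define $\phi\in(0,\pi/2)$ by $\tan\phi=\sqrt{20c-9}/3$. One zero of $F'$ lies in the first quadrant and satisfies $p^2=-(1+\omega)/3$, where $\omega=e^{-2i\phi}$. The corresponding field $E_*=\tfrac25E_0\,p(2+p^2)$ has argument

$$
\theta_*=\frac{\pi-\phi}2+\arg(5-\omega),\qquad\frac{d\theta_*}{d\phi}=-\frac12+2\,\mathrm{Re}\,\frac\omega{5-\omega}<0.\tag{16}
$$

The inequality follows from $|5-\omega|>4$. Hence $\pi/4<\theta_*<\pi/2$, and $\theta_*$ determines $c$ uniquely.

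The function $P(E)$ is analytic in the plane cut radially outward from the four points $\pm E_*$, $\pm\bar E_*$. If it were regular at $E_*$, symmetry would make it regular at all four. The jumps across the cuts would then vanish, and $P$ would be a nonconstant entire function growing as $|E|^{1/5}$. This is impossible, so $E_*$ is a branch point.

Every cluster curve is analytic for $\mathrm{Re}\,E>0$. If $P=\tilde P+C$, then $\tilde P$ is analytic in the sector $|\arg E|<\theta_*$, and its first singularity on the upper edge of that sector is $E_*$. By the first step, $\tilde P$ must be a Landau curve with $\tilde c>9/20$, and its own branch point must then be $E_*$. The argument of $E_*$ gives $\tilde c=c$ and its modulus gives $\tilde E_0=E_0$. Therefore $\tilde P=(1-f)P$ and $C=fP$. Since $C$ is regular at $E_*$, we conclude that $f=0$. This completes the proof.

The same ambiguity affects Johnson's formula, which in reduced variables reads $p'=(1+z^2)^{-1/3}$. Equation (9) then holds with $g=0$ for $y\le1$ and

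$$
g(y)=\frac{\sqrt3}{2}\int_1^y(t^2-1)^{-1/3}dt\qquad(y>1).
$$

For $1\le t\le y$ we have $t^2-1\ge(t-1)^2(y+1)/(y-1)$, which gives $g\le3(y-1)g'\le5yg'$. So $\psi$ is again nondecreasing and Eq. (15) follows. The term taken as intrinsic in Ref. [4] is itself exactly a superposition of the cluster terms added to it.

Equation (15) includes arbitrarily small clusters and has an infinite saturation polarization. Neither feature is essential on a finite range $|E|\le E_m$. Put $E_c=y_cE_0$. Then $\kappa(E)/\kappa(0)$ is an average of $\mathrm{sech}^2(xE)$ over $0<x\le\pi/(2E_c)$. Gaussian quadrature in $x^2$ replaces this average by $N$ cluster sizes with positive weights, and is exact for even polynomials of degree below $4N$.

To bound the error, note that $|\mathrm{sech}^2(xE)|\le4$ when $|\mathrm{Im}\,(xE)|\le\pi/3$. On $|x|\le\pi/(2E_c)$, its Chebyshev coefficient of order $l$ is therefore at most $8\rho^{-l}$ in modulus [12], where $\rho=\beta+\sqrt{1+\beta^2}$ and $\beta=2E_c/(3E_m)$. The quadrature error is at most twice the sum over even $l\ge4N$:

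$$
\frac{|\kappa_N(E)-\kappa(E)|}{\kappa(0)}\le\frac{16\rho^{-4N}}{1-\rho^{-2}} .\tag{17}
$$

Finitely many cluster sizes thus imitate the lattice with an exponentially small error.

The field $E_c$ is also the exact limit of the weak-field expansion when Eq. (6) holds. Equation (9) is analytic for $|z|<y_c$, while $p'=1/F'(p)$ diverges at $z=iy_c$. This singularity is the mean-field Yang–Lee edge [13]. The series for $\epsilon(E)$ therefore has radius of convergence

$$
E_c=y_c\sqrt{\chi^3/\xi},\tag{18}
$$

with $y_c$ given by Eq. (10).

For KTO at 14 K, Ref. [2] gives $\epsilon(0)=2821$, $\xi=10^{10}$ and $\zeta=10^{11}$ in SI units. Then $\chi=4.0\times10^7$, $E_0=25.4$ kV/cm, $c=0.040$ and $E_c=9.8$ kV/cm. (The estimate $\sqrt\lambda\,E_0$ of Ref. [2], with its choice $\lambda=0.1$, evaluates to 8.0 kV/cm for these coefficients, rather than the 1.3 kV/cm printed there.) KTO satisfies Eq. (6) by an order of magnitude.

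Although the curve does not fix the total share, it does limit the share of large clusters. Let the total curve obey Eq. (6), and allow the lattice part to be any function of the form

$$
\tilde p(z)=\int_{(0,\infty]}\frac{z}{1+z^2/y^2}\,d\tilde\sigma(y),\qquad\tilde\sigma\ge0 .
$$

This class contains Landau curves obeying Eq. (6), Johnson's formula, linear backgrounds and their sums. By Eq. (14), a cluster term with $x=\pi/(2E_0y)$ and share $w$ also has this form, with masses $8w/(\pi^2k^2)$ at the points $ky$. A Stieltjes transform determines its measure, so the measures of the cluster part and of the total curve satisfy $\sigma_C\le\sigma$.

Fix $Y>0$ and let $\tau(y)=\sum_{j\le Y/y}\mu(j)/j^2$. This is nonnegative because $\sum_{j\ge3}j^{-2}<1$. Moreover, $\sum_k\tau(ky)/k^2$ equals 1 for $y\le Y$ and 0 otherwise. The share $f_Y$ of clusters with $x\ge\pi/(2E_0Y)$ is therefore $(\pi^2/8)\int\tau\,d\sigma_C$. Replacing $\sigma_C$ by $\sigma$ and using Eq. (15) gives

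$$
f_Y\le\frac\pi4\int_0^Y\frac{h(y)}{y^2}\,dy .\tag{19}
$$

Equation (15) attains this bound for all $Y$ at once. In particular, no such decomposition contains clusters with $P_rL^3>\pi k_BT/E_c$. Equation (19) and the uniqueness for $c>9/20$ concern exact curves, and we do not claim that they are stable against noise. The ambiguity for $c\le9/20$ holds at every noise level.

Light scattering gives independent evidence for polar regions in KTO [14], and our results do not question their existence. We can, however, calculate what Eq. (1) reports when no clusters are present. Inverting Eq. (7) gives

$$
p'=1-3z^2+(15-5c)z^4-Az^6+Bz^8+O(z^{10}),
$$

with $A=84-56c$ and $B=495-495c+45c^2$. In reduced units the cluster term of Eq. (1) is $f\,\mathrm{sech}^2(Xz)$, where $X=xE_0$. Its sixth- and eighth-order coefficients are $-17fX^6/45$ and $62fX^8/315$. The polynomial absorbs the lower orders, so matching these two coefficients gives

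$$
X^2=\frac{119B}{62A},\qquad f=\frac{45A}{17X^6},\qquad P_r=\frac fX\sqrt{\frac\chi\xi},\qquad L^3=\frac{2X^2}f\,\frac{k_BT\xi}{\chi^2}.\tag{20}
$$

These values are the limit of a least-squares fit on $0\le z\le z_m$ as $z_m\to0$. To see this, put $z=z_mt$ and $\eta=Xz_m$, and let $\Pi$ project out $1,t^2,t^4$ in $L^2[0,1]$. The choice (20) leaves a residual $O(z_m^{10})$, so any fit at least as good satisfies

$$
f\,\Pi\,\mathrm{sech}^2(\eta t)=-Az_m^6\,\Pi t^6+Bz_m^8\,\Pi t^8+O(z_m^{10}).
$$

The left-hand side must become parallel to $\Pi t^6$. This cannot happen at a finite nonzero limit of $\eta$, because $\mathrm{sech}^2$ is not a polynomial. It cannot happen as $\eta\to\infty$, because the normalized function then concentrates at $t=0$. Hence $\eta\to0$. Expanding in $\eta$ and comparing the coefficients of $\Pi t^6$ and $\Pi t^8$ gives Eq. (20) in the limit.

The spurious share rises from 15% to 20% as $c$ runs from 0 to $9/20$, so it is almost independent of the material. With the KTO coefficients above, and no further parameter, we obtain:

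| | Cluster-free crystal, Eq. (20) | Reported in Ref. [1] |
|---|---|---|
| Cluster share | 16% | 23% |
| $P_r$ ($\mu$C/cm²) | 0.30 | 0.4 |
| $L$ (nm) | 5.6 | 4.7–6 |

The published fit used a finite field range, so exact agreement is not expected. Lattice anharmonicity alone nevertheless reproduces the magnitude of the reported parameters.

We conclude that a good fit of the bias dependence of cold KTO, with or without clusters, cannot by itself identify the mechanism. The case against an appreciable cluster contribution rests on the absence of dispersion found in Ref. [2], which Eq. (3) extends to all bias fields under the stated assumptions.

The same reasoning applies to other tunable dielectrics analyzed with cluster terms, including doped STO [6]. Condition (6) is equivalent to $\epsilon(0)-1\ge20\zeta/(9\epsilon_0\xi^2)$, a threshold of about 250 for the KTO coefficients. Any paraelectric described by Eq. (4) meets this condition once its permittivity is large enough. Where clusters do contribute in such a material, their share must be fixed by additional information, such as the dispersion step or an independently measured size distribution.

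---

[1] Chen Ang, A. S. Bhalla and L. E. Cross, Phys. Rev. B **64**, 184104 (2001).

[2] A. Pashkin, V. Železný, M. Savinov and J. Petzelt, arXiv:cond-mat/0312694 (2003).

[3] V. Skoromets, C. Kadlec, H. Němec, D. Fattakhova-Rohlfing and P. Kužel, J. Phys. D **49**, 065306 (2016).

[4] Chen Ang and Zhi Yu, Phys. Rev. B **69**, 174109 (2004).

[5] K. M. Johnson, J. Appl. Phys. **33**, 2826 (1962).

[6] A. Tkach, P. M. Vilarinho and A. L. Kholkin, J. Appl. Phys. **101**, 084110 (2007).

[7] J. Hemberger, P. Lunkenheimer, R. Viana, R. Böhmer and A. Loidl, Phys. Rev. B **52**, 13159 (1995).

[8] I. Rehberg, R. Richter, S. Hartung, N. Lucht, B. Hankiewicz and T. Friedrich, Phys. Rev. B **100**, 134425 (2019), and references therein.

[9] P. A. Fleury and J. M. Worlock, Phys. Rev. **174**, 613 (1968).

[10] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[11] N.-X. Chen, Phys. Rev. Lett. **64**, 1193 (1990).

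[12] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, Philadelphia, 2013), Theorem 8.1: a function analytic and bounded by $b$ inside the Bernstein ellipse of parameter $\rho$ has Chebyshev coefficients $|a_l|\le2b\rho^{-l}$.

[13] P. J. Kortman and R. B. Griffiths, Phys. Rev. Lett. **27**, 1439 (1971); M. E. Fisher, Phys. Rev. Lett. **40**, 1610 (1978).

[14] H. Uwe, K. B. Lyons, H. L. Carter and P. A. Fleury, Phys. Rev. B **33**, 6436 (1986).
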